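\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
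\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{An Exact Analytic Criterion for Isolated Forced Response Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the resonant response of a harmonically forced multi-degree-of-freedom mechanical system is governed exactly by one analytic function of the response amplitude. The sublevel sets of this function give a necessary and sufficient criterion for isolated response curves, their number, and the forcing levels at which they appear and merge. The criterion applies to the full equations of motion and allows zeros and critical points of any order. It holds near an unforced periodic orbit, near a lightly damped equilibrium, and along conservative backbone curves of any finite length. For a lightly damped mode, we deduce that finite-order spectral submanifold predictions are valid with no convergence assumption, and that a suitable truncation locates the birth of the isola with an exponentially small error. Examples show that the convergence hypothesis of the earlier spectral submanifold criterion is neither necessary nor sufficient for an isola of the full system.
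\end{abstract}

\section{Introduction}

As the forcing frequency varies, the periodic responses of a nonlinear mechanical system trace out its forced response curve (FRC). A compact component of this curve is called an \emph{isola}. Continuation along the main branch does not reach an isola, yet a slight increase of the forcing can join the two and change the peak response abruptly. One would therefore like to know how many isolas there are, and at which forcing levels.

Kuether et al.\ \cite{Kuether} and Hill et al.\ \cite{Hill} predict isolas from an approximate energy balance along conservative backbone curves. Habib et al.\ \cite{Habib} apply singularity theory to an approximate amplitude equation of a single oscillator. Li et al.\ \cite{Li} and Hong et al.\ \cite{Hong} locate isolas numerically, the former from the ridges and trenches of the forced response surface of a reduced model.

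Our starting point is the criterion of Ponsioen, Pedergnana and Haller \cite[Section~4]{PPH}. Let $\dot\rho=a(\rho)$ be the unforced amplitude equation on a two-dimensional spectral submanifold (SSM) \cite{HP}. These authors show that a transverse positive zero of $a$ produces an isola under small forcing. The zero must be \emph{non-spurious}, that is, it must persist inside the disc of convergence of $a$ as the order of expansion tends to infinity. They also give an approximate merger threshold at cubic order. Both results concern reduced equations truncated at first order in the forcing, and non-spuriousness is judged from plots of finitely many roots. This hypothesis is delicate, because the analytic weak-stable manifold of a node need not pass through a nearby saddle \cite{KS}, and an SSM expansion can cease to converge at the scale of a bifurcating cycle \cite{King}.

Several rigorous results are available for the full equations. The entrainment of a nondegenerate cycle is classical \cite{Loud}, and Chicone \cite{Chicone} derives bifurcation functions for resonant manifolds of periodic orbits. Zhang and Golubitsky \cite{ZG} classify the response diagrams near a nondegenerate Hopf point. Cenedese and Haller \cite{CH} justify the energy balance at finite amplitude by a Melnikov analysis. They give local conditions for isola births and simple bifurcations at nondegenerate critical points of the Melnikov function. In summary, these classifications of isolas rest on low-order nondegeneracy conditions. To our knowledge, there is no exact count of isolas along a whole backbone curve, and no error bound, uniform in the order of expansion, for isolas predicted from SSMs.

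In this work, we show that the FRC of the full system, in a tube around a backbone segment, is exactly
\[
\cA(\rho)^2+\rho^2\sigma^2=\varepsilon^2 .
\]
Here $\varepsilon$ is the forcing amplitude, $\rho$ is the response amplitude, $\sigma$ is an analytic detuning coordinate, and $\cA$ is an analytic function that does not depend on $\varepsilon$ (Theorem~\ref{th:exact}). The isolas in the tube correspond one-to-one to the compact components of $\{\rho>0:|\cA(\rho)|\le\varepsilon\}$ (Theorem~\ref{th:criterion}). This extends the criterion of \cite{PPH} to the full system and to zeros of any multiplicity (Theorem~\ref{th:birth}). For light damping, it removes the non-spuriousness hypothesis and yields error bounds and a sharp bound on the number of isolas (Theorems~\ref{th:ssm} and~\ref{th:count}). It also counts isolas in passive systems, which have no unforced periodic orbit for a zero of $a$ to detect (Theorem~\ref{th:energy}).

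Our tools are the inverse function theorem and the Morse lemma with parameters. Factoring out the phase symmetry is standard in Hopf bifurcation theory \cite{GL,ZG}, and prescribing the response while solving for the force is the idea of control-based continuation \cite{SK}. Optimal truncation of invariant manifold expansions is developed by Iooss and Lombardi \cite{IL}.

\section{System set-up}

We study systems with $n$ degrees of freedom,
\begin{equation}\label{eq:mech}
\bM\ddot\by+\mathbf C\dot\by+\mathbf K\by+\mathbf g(\by,\dot\by)=\varepsilon\,\mathbf f\cos\Omega t ,
\end{equation}
where $\bM$ is symmetric positive definite, $\mathbf f\neq\mathbf 0$, and $\mathbf g$ is real analytic and vanishes to second order at the origin. The forcing is harmonic, as in the derivation of the reduced equations in \cite{PPH}. All data may depend analytically on a parameter vector $\mu$ near $0$. With $\bx=(\by,\dot\by)$ and $\bF=(\mathbf 0,\bM^{-1}\mathbf f)$, the system reads
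\begin{equation}\label{eq:first}
\dot\bx=\bX_\mu(\bx)+\varepsilon\bF\cos\Omega t,\qquad \bX_\mu(\bx)=\bA\bx+\bG(\bx),\quad \bG(\bx)=\mathcal O(|\bx|^2).
\end{equation}
All theorems except Theorem~\ref{th:energy} hold for any analytic system of the form \eqref{eq:first}. The matrix $\bA$ need not be stable or semisimple.

Let $H^1$ and $L^2$ be the usual spaces of $2\pi$-periodic functions of $\theta$ with values in $\mathbb R^{2n}$. A prime on such a function denotes $d/d\theta$, and $\langle\bx_1,\bx_2\rangle=\frac1{2\pi}\int_0^{2\pi}\bx_1^\top\bx_2\,d\theta$, extended complex-bilinearly. For $\varepsilon>0$, the FRC is
\[
\cF_\varepsilon=\{(\bx,\Omega)\in H^1\times(0,\infty):\ \Omega\bx'=\bX_\mu(\bx)+\varepsilon\bF\cos\theta\},
\]
and an \emph{isola} is a compact connected component of $\cF_\varepsilon$.

To separate amplitude from phase, fix $\mathbf 0\neq\bw\in\mathbb C^{2n}$ and let
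\[
\ell(\bx)=\frac1{2\pi}\int_0^{2\pi}\bw^\top\bx(\theta)\,\me^{-\mi\theta}\,d\theta,\qquad
\cP=\{p=(r,\bu,\Omega)\in\mathbb R\times H^1\times(0,\infty):\ \ell(\bu)=1\}.
\]
A loop with $\ell(\bx)=r\me^{\mi\psi}$ and $r>0$ can be written uniquely as $\bx(\theta)=r\bu(\theta+\psi)$ with $\ell(\bu)=1$. We measure its amplitude by $\varrho(p)=r\kappa(p)$, where $\kappa$ is a positive analytic weight defined near the loops of interest. Unless stated otherwise, $\kappa\equiv1$ in the applications. The map
\[
\cN(p,\mu)=\frac1{\kappa(p)}\Big(\Omega\bu'-\frac{\bX_\mu(r\bu)}{r}\Big)\in L^2
\]
is analytic, also at $r=0$. The equation for the response becomes
\begin{equation}\label{eq:N}
\cN(p,\mu)=\bF\Re(Z\me^{\mi\theta}),\qquad Z\in\mathbb C,
\end{equation}
with $\varrho(p)Z=\varepsilon\me^{-\mi\psi}$. Since translation is jointly continuous on $H^1$, the solutions $(p,Z)$ of \eqref{eq:N} with $r>0$ and $\varrho(p)|Z|=\varepsilon$ are mapped homeomorphically onto an open subset of $\cF_\varepsilon$.

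\section{Backbone segments and their exact response equation}

\begin{definition}
Let $I\subset[0,\infty)$ be a compact interval, possibly a single point. A \emph{backbone segment} is a continuous map $\beta:I\to\cP$ with $\cN(\beta(\rho),0)=\mathbf 0$ and $\varrho(\beta(\rho))=\rho$. It is \emph{regular} if, for each $\rho\in I$:
\begin{itemize}
\item[(R1)] $D\varrho(\beta(\rho))\neq0$, and the restriction $L_\rho$ of $D_p\cN(\beta(\rho),0)$ to $\ker D\varrho(\beta(\rho))$ is injective.
\item[(R2)] A normal vector $\bm\eta_\rho\in L^2$ to the range of $L_\rho$ satisfies $\langle\bm\eta_\rho,\bF\me^{\mi\theta}\rangle\neq0$ at $\mu=0$.
\end{itemize}
\end{definition}

The operator $D_p\cN$ is Fredholm of index zero, because the two variables $r,\Omega$ balance the two real constraints on $\bu$. Under (R1), the range of $L_\rho$ is therefore a closed hyperplane that varies continuously with $\rho$. We choose $\bm\eta_\rho$ continuously, with $|\langle\bm\eta_\rho,\bF\me^{\mi\theta}\rangle|=1$.

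The weight $\kappa$ accommodates backbone curves with folds. Given an embedded analytic arc $\beta(s)$ with $s>0$ and $r>0$, let $s(p)$ be the parameter of the point of the arc nearest to $p$, and take $\kappa(p)=s(p)/r(\beta(s(p)))$. Condition (R1) then says that the eigenvalue $1$ of the linearized Poincar\'e map has geometric multiplicity one. For conservative systems, this is the normality condition of \cite{CH}, and (R2) says that the forcing can do work on the orbit.

\begin{theorem}\label{th:exact}
Let $\beta$ be a regular backbone segment. There exist an open interval $J\supset I$, a number $\sigma_0>0$, neighborhoods $V$ of $\mu=0$ and $\cU$ of $\beta(I)$, and an analytic function $\cD:J\times V\to(-\sigma_0,\sigma_0)$ such that the following hold for $\mu\in V$, with $\cA=\rho\,\cD$:
\begin{itemize}
\item[(i)] An open subset of the solution set of \eqref{eq:N}, containing all solutions with $p\in\cU$, is parameterized homeomorphically by $(\rho,\sigma)\in J\times(-\sigma_0,\sigma_0)$. The parameterization is analytic in $(\rho,\sigma,\mu)$ and satisfies $\varrho(p)=\rho$ and $|Z|^2=\cD^2+\sigma^2$. Hence, for every $\varepsilon>0$, the corresponding part of $\cF_\varepsilon$ is
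\begin{equation}\label{eq:exact}
\cA(\rho,\mu)^2+\rho^2\sigma^2=\varepsilon^2,\qquad\rho>0 .
\end{equation}
\item[(ii)] There is an analytic map $\bm\Lambda:\cU\times V\to L^2$ with $\bm\Lambda(\beta(\rho),0)=\bm\eta_\rho$ such that
\begin{equation}\label{eq:trial}
\cA(\varrho(p),\mu)=\big\langle\bm\Lambda(p,\mu),\ \bX_\mu(\bx)-\Omega\bx'\big\rangle,\qquad\bx=r\bu,
\end{equation}
for every $p=(r,\bu,\Omega)\in\cU$, whether or not it solves \eqref{eq:N}.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

We call the set of responses parameterized in (i) the \emph{tube}. We may shrink $V$, and we may shrink $J$ together with $\cU$. By \eqref{eq:exact}, $|\cA(\rho,\mu)|$ is the least forcing that sustains the amplitude $\rho$ in the tube. Formula \eqref{eq:trial} evaluates this threshold from the residual of any approximate solution. An equation of the shape \eqref{eq:exact} is known for the leading-order reduced model \cite{BH,PPH}. The theorem shows that the full system has this shape with no remainder.

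\section{Exact criterion for isolas}

\begin{theorem}\label{th:criterion}
In the setting of Theorem~\ref{th:exact}, let $\mu\in V$ and $\varepsilon>0$ be arbitrary. Assigning to each isola its range of amplitudes gives a bijection between the isolas of the full system that lie in the tube and the compact components of
\[
S_\varepsilon=\{\rho\in J:\ \rho>0,\ |\cA(\rho,\mu)|\le\varepsilon\}.
\]
If $\varepsilon$ is not a critical value of $|\cA(\cdot,\mu)|$, each of these isolas is a simple closed curve.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:criterion}.
\end{proof}

As $\varepsilon$ increases, isolas are thus born at the strict local minima of $|\cA|$, and branches merge at its strict local maxima. The forcing level of each event is the corresponding value of $|\cA|$. We first consider the minima with value zero.

\begin{theorem}\label{th:birth}
Let $\mu=0$ and $\rho_0>0$.
\begin{itemize}
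\item[(i)] Suppose that an unforced periodic orbit forms a regular segment with $I=\{\rho_0\}$. If $\beta(\rho_0)$ is an isolated zero of $\cN(\cdot,0)$, then for all small $\varepsilon>0$ the nearby responses form exactly one isola, which is a simple closed curve. Otherwise, the tube contains no isola for any $\varepsilon$.
\item[(ii)] Suppose that, for $\rho$ near $\rho_0$, the unforced system has an embedded analytic invariant cylinder $\bW(\rho,\theta)$ with $\ell(\bW(\rho,\cdot))=\rho$ and dynamics $\dot\rho=a(\rho)$, $\dot\theta=b(\rho)>0$. Let $\rho_0$ be a zero of $a$ of finite multiplicity $m$, and assume that no Floquet multiplier of this orbit normal to the cylinder equals $1$. Then \textup{(R1)} holds. If $m=1$, or if \textup{(R2)} holds, the nearby responses form exactly one isola for all small $\varepsilon>0$. Under \textup{(R2)}, we have $\cA=Ua$ with $U$ analytic and $U(\rho_0)\ne0$, and the extreme amplitudes on the isola are
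\[
\rho_0\pm\Big(\frac{m!\,\varepsilon}{|U(\rho_0)\,a^{(m)}(\rho_0)|}\Big)^{1/m}(1+o(1)).
\]
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:birth}.
\end{proof}

The case $m=1$ is the full-system form of the criterion in \cite{PPH} and follows from classical entrainment theory \cite{Loud}. Statement (i) needs neither transversality nor an invariant manifold.

\subsection{Isolas from finite-order SSM expansions}

We now consider a lightly damped mode. Our only hypothesis is the following:
\begin{itemize}
\item[(H)] At $\mu=0$, the matrix $\bA$ has a simple eigenvalue $\mi\omega_0$ with $\omega_0>0$, and $\mi k\omega_0$ is not an eigenvalue for any integer $k\neq\pm1$. The corresponding left eigenvector $\bw$ satisfies $c_{1,0}:=\frac12\bw^\top\bF\neq0$.
\end{itemize}
The other modes may be lightly or heavily damped. Let $\lambda=-\delta+\mi\omega$ be the continuation of $\mi\omega_0$ in $\mu$, with analytic right and left eigenvectors normalized by $\bw^\top\bv=1$. After a real linear change of coordinates depending analytically on $\mu$, the vectors $\bv$ and $\bw$ are independent of $\mu$. We use this $\bw$ in $\ell$ and set $\bu_0=2\Re(\bv\me^{\mi\theta})$.

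The SSM approximation of order $2M+1$ in \cite{PPH,PPH18} consists of a real polynomial $\bW_M=\rho\bu_0+\mathcal O(\rho^2)$ of degree at most $2M+1$ in $\rho\me^{\pm\mi\theta}$, together with
\[
a_M(\rho)=-\delta\rho+\sum_{j=1}^M\Re(\gamma_j)\rho^{2j+1},\qquad b_M(\rho)=\omega+\sum_{j=1}^M\Im(\gamma_j)\rho^{2j}.
\]
These are determined by
\begin{equation}\label{eq:defect}
\ell(\bW_M)=\rho,\qquad
\bm\Delta_M:=\bX_\mu(\bW_M)-a_M\partial_\rho\bW_M-b_M\partial_\theta\bW_M=\mathcal O(\rho^{2M+2}).
\end{equation}
The first condition places the near-resonant monomials in the reduced dynamics.

\begin{theorem}\label{th:ssm}
Under \textup{(H)}, the following hold for sufficiently small $V$:
\begin{itemize}
\item[(i)] The point $(0,\bu_0,\omega_0)$ is a regular segment with $I=\{0\}$, and $\cA$ is odd in $\rho$. The tube contains all responses with $\|\bx\|_{H^1}+|\Omega-\omega_0|$ below a positive constant independent of $\mu$ and $\varepsilon$.
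\item[(ii)] There are constants $c,C>0$, independent of $M\ge1$ and $\mu\in V$, with this property. Whenever $M(|\delta|+\rho^2)\le c$, the approximation \eqref{eq:defect} exists uniquely and
\begin{equation}\label{eq:compare}
|c_{1,0}|\,\cA=(1+U_M)\,a_M+E_M,\qquad |U_M|\le C|\rho|,\qquad |E_M|\le|\rho|\,(CM\rho^2)^{M+1}.
\end{equation}
The functions $U_M$ and $E_M$ are analytic in $(\rho,\mu)$, and are even and odd in $\rho$, respectively.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ssm}, where the sign of $\bm\eta_0$, and hence of $\cA$, is fixed.
\end{proof}

The Taylor series of $\cA$ converges on a disc that does not shrink with the damping. Estimate \eqref{eq:compare} ties each polynomial $a_M$ to this function, regardless of how $a_M$ behaves as $M\to\infty$.

\begin{theorem}\label{th:count}
Assume \textup{(H)}, and suppose that $k\geq1$ is the first index with $\Re\gamma_k\neq0$ at $\mu=0$. For sufficiently small $J$ and $V$, the following hold:
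\begin{itemize}
\item[(i)] The tube contains at most $k$ isolas, for all $\mu\in V$ and $\varepsilon>0$. If the map $\mu\mapsto(\delta,\Re\gamma_1,\dots,\Re\gamma_{k-1})$ has rank $k$ at $0$, then $k$ isolas coexist for some arbitrarily small $\mu$ and $\varepsilon$.
\item[(ii)] Let $k=1$ and $\delta>0$. The tube contains an isola if and only if $\Re\gamma_1>0$ and $\varepsilon<\varepsilon_{\mathrm m}$, where
\begin{equation}\label{eq:merge}
\varepsilon_{\mathrm m}=\frac1{|c_{1,0}|}\sqrt{\frac{4\delta^3}{27\Re\gamma_1}}\ \big(1+\mathcal O(\delta)\big).
\end{equation}
The isola merges with the main branch at $\varepsilon=\varepsilon_{\mathrm m}$. As $\varepsilon\to0$, its responses approach an unforced periodic orbit of some amplitude $\rho_*$.
\item[(iii)] Let $k=1$, $\delta>0$ and $\Re\gamma_1>0$. There are constants $c',C'>0$ such that, whenever $M\delta\le c'$, the polynomial $a_M$ has a first positive zero $\rho_M$, and
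\[
|\rho_M^2-\rho_*^2|\le(C'M\delta)^{M+1}.
\]
For $M=\lfloor c'/\delta\rfloor$, this error is at most $\me^{-c'/\delta}$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:count}.
\end{proof}

The leading term of \eqref{eq:merge} is the formula of \cite{PPH}, obtained here for the full system without assuming non-spuriousness. The qualitative picture for $k=1$ belongs to the setting of Zhang and Golubitsky \cite{ZG}. We are not aware of earlier versions of (i) for general $k$, of (iii), or of \eqref{eq:compare}.

\subsection{Isolas along conservative backbone curves}

At finite amplitudes, consider
\begin{equation}\label{eq:cons}
\bM\ddot\by+\nabla\Pi(\by)+\mu\,\mathbf d(\by,\dot\by)=\varepsilon\mathbf f\cos\Omega t,\qquad\nabla\Pi(\mathbf 0)=\mathbf d(\mathbf 0,\mathbf 0)=\mathbf 0,
\end{equation}
where $\mu$ is a scalar that enters only as shown. For the loops $(\by_\rho,\dot\by_\rho)$ of a backbone segment, with any weight $\kappa$, define
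\[
P(\rho)=\big|\langle\dot\by_\rho,\mathbf f\me^{\mi\theta}\rangle\big|,\qquad
\cE(\rho)=\frac{\langle\dot\by_\rho,\mathbf d(\by_\rho,\dot\by_\rho)\rangle}{P(\rho)} .
\]
The function $\cE$ is the ratio of dissipated power to the largest input power per unit force, as used in \cite{Kuether,Hill,CH}. At $\rho=0$, the quotients $P/\rho$ and $\cE$ are understood as limits.

\begin{theorem}\label{th:energy}
Let $I$ have positive length. Assume \textup{(R1)} and $P(\rho)/\rho\neq0$ on $I$. Then the segment is regular, and $-\cA/\mu$ is analytic on $J\times V$ and equals $\cE$ on $I\times\{0\}$, for a suitable sign of $\bm\eta_\rho$. Moreover:
\begin{itemize}
\item[(i)] Let $e_0>0$ be a regular value of $|\cE|$ that is not attained at an endpoint of $I$. For small $\mu>0$ and $\varepsilon=\mu e_0$, the number of isolas in the tube with amplitudes in $I$ equals the number of components of $\{\rho\in I:|\cE|\le e_0\}$ that contain no endpoint of $I$.
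\item[(ii)] Suppose that $\cE>0$ for $\rho>0$ and that all critical points of $\cE$ are nondegenerate and interior to $I$. For small $\mu>0$, each local minimum $\rho_{\mathrm c}$ gives exactly one birth and each local maximum $\rho_{\mathrm c}$ exactly one merger, at $\varepsilon=\mu\cE(\rho_{\mathrm c})+\mathcal O(\mu^2)$. There are no other births or mergers in the tube over $I$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:energy}.
\end{proof}

\section{Examples}

\subsection{A passive Shaw--Pierre system}

We take the quintic two-mass example of \cite{PPH}, raise its quintic damping coefficient from $1.2$ to $2$, and scale the damping and nonlinear terms by $\mu>0$:
\begin{align*}
\ddot y_1+6y_1-3y_2+\mu\big[c_1\dot y_1+c_2(\dot y_1-\dot y_2)+0.4y_1^3-0.6\dot y_1^3+2\dot y_1^5\big]&=3\varepsilon\cos\Omega t,\\
\ddot y_2+6y_2-3y_1+\mu\big[c_1\dot y_2+c_2(\dot y_2-\dot y_1)\big]&=0,
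\end{align*}
with $c_1=0.03$ and $c_2=\sqrt3\,c_1$. Minimizing over $\dot y_2$ shows that the dampers absorb at least the power $\mu\dot y_1^2(0.049-0.6\dot y_1^2+2\dot y_1^4)$. The bracket is positive, since $0.6^2<8\cdot0.049$. Energy is thus lost whenever $\dot\by\neq\mathbf 0$, and the unforced system has no nonconstant periodic orbit.

For $\mu=0$, the natural frequencies are $\sqrt3$ and $3$, so (H) holds for the first mode. Since $\cN(\cdot,0)$ does not depend on $r$, the family $y_1=y_2=2\rho\cos\theta$ is regular on any interval $I=[0,\bar\rho]$. Fix $\bar\rho\ge1$. In terms of the velocity amplitude $v=2\sqrt3\rho$,
\[
P=\tfrac32v,\qquad \cE=0.02\,v-0.15\,v^3+\tfrac5{12}v^5 .
\]
The critical points of $\cE$ are a maximum and a minimum, at $v^2=(27\mp\sqrt{129})/250$. By Theorems~\ref{th:criterion} and~\ref{th:energy}, for small $\mu$ the tube over $I$ contains exactly one isola if $\varepsilon_{\mathrm b}\le\varepsilon<\varepsilon_{\mathrm m}$, and none otherwise, where
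\[
\varepsilon_{\mathrm b}=(0.002661\ldots)\mu+\mathcal O(\mu^2),\qquad\varepsilon_{\mathrm m}=(0.003063\ldots)\mu+\mathcal O(\mu^2).
\]

\subsection{A spurious zero with an isola}\label{sec:spurious}

The next system adapts a standard example of non-analytic center manifolds, whose SSM is studied in \cite{King}. For $z\in\mathbb C$ and $\mu=\delta$, let
\begin{equation}\label{eq:ex}
\dot z=(-\delta+\mi+|z|^2)z,\qquad\ddot y_2+2\dot y_2+\tfrac54y_2=|z|^2,\qquad y_1=(1+y_2)(z+\bar z).
\end{equation}
The map $(z,y_2,\dot y_2)\mapsto(\by,\dot\by)$ is an analytic diffeomorphism near the origin, uniformly for small $\delta$. It turns \eqref{eq:ex} into a system \eqref{eq:mech} with $\bM=\mathbf I$, $\mathbf C=\operatorname{diag}(2\delta,2)$ and $\mathbf K=\operatorname{diag}(1+\delta^2,\frac54)$, which we force with $\mathbf f=(1,0)^\top$. Hypothesis (H) holds. The spectral assumptions of \cite{PPH} also hold if $0<\delta<1$ and $1/\delta\notin\mathbb N$.

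In Appendix~\ref{app:ex} we prove that $\Re\gamma_1=1+\mathcal O(\delta)$, and that the full series $a(\rho)$ has no positive zero in its open interval of convergence for any $\delta>0$. The cubic zero is therefore always spurious, and the criterion of \cite{PPH} never applies. Theorem~\ref{th:count} nevertheless gives an isola for every small $\delta>0$ and all $\varepsilon<\varepsilon_{\mathrm m}$.

\subsection{A non-spurious zero without an isola}

Keep the equation for $z$ and the forcing vector, but now set
\[
y_1=z+\bar z,\qquad\ddot y_2+2\dot y_2+\tfrac54y_2-y_2^2=|z|^2/\delta .
\]
Formula \eqref{eq:chi}, with the terms in $y_2$ and $\dot y_2$ omitted, gives $\rho^2=|z|^2(1+|z|^4/4)$. Hence $a$ converges on a disc independent of $\delta$. For small $\delta>0$, it has a transverse, non-spurious zero corresponding to $|z|^2=\delta$.

However, $\frac54y_2-y_2^2\le\frac{25}{64}$. Averaging the second equation shows that the mean of $|z|^2$ on any periodic response is at most $\frac{25}{64}\delta$. The full system thus has no response near the predicted amplitude. This does not contradict the theorem of \cite{PPH}, which concerns the reduced equations. Theorem~\ref{th:count} does not apply, since the coupling is unbounded as $\delta\to0$.

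\section{Conclusion}

We have reduced the forced response near a regular backbone segment to the exact scalar equation \eqref{eq:exact}. One analytic function determines all isolas in the tube, together with their births and mergers. For a lightly damped mode, SSM polynomials describe this function up to a factor close to one and a controlled remainder, at orders up to a constant times $1/\delta$. Their predictions can be exponentially accurate even when the infinite series has no zero to offer.

The sizes of the tube and of the parameter neighborhood are not computed here, so the results do not certify a given numerical damping value. We have not treated stability, multi-harmonic forcing, or exact internal resonances at zero amplitude.

\appendix

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

\paragraph{Solving for one component of the force.}
Write $\langle\bm\eta_\rho,\bF\me^{\mi\theta}\rangle=\me^{\mi\phi(\rho)}$ with $\phi$ continuous. Choose a real polynomial $\vartheta$ such that $\chi=\phi+\vartheta$ lies in $(-\pi/2,\pi/2)$ on $I$. If $I$ is a point, take $\vartheta$ constant. Put $Z=(\alpha+\mi\tau)\me^{\mi\vartheta(\varrho(p))}$ and define
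\[
\Phi(p,\alpha,\tau,\mu)=(\varrho(p),\tau,\mu,\bh),\qquad\bh=\cN(p,\mu)-\bF\Re(Z\me^{\mi\theta}).
\]
Call $(\beta(\rho),0,0,0)$, $\rho\in I$, the base points. There, the derivative of $(\varrho,\tau,\mu)$ is onto. On its kernel, the derivative of $\bh$ is
\[
(\hat p,\hat\alpha)\mapsto L_\rho\hat p-\hat\alpha\,\bF\Re(\me^{\mi\vartheta}\me^{\mi\theta}).
\]
This map is bijective, by (R1) and because $\langle\bm\eta_\rho,\bF\Re(\me^{\mi\vartheta}\me^{\mi\theta})\rangle=\cos\chi\neq0$. Thus $\Phi$ is a local analytic diffeomorphism at each base point. It is injective on the compact set of base points, hence on a neighborhood of that set.

The inverse gives analytic functions $p$ and $\alpha$ of $(\rho,\tau,\mu,\bh)$ near $I\times\{(0,0,\mathbf 0)\}$. At a base point, vary $\tau$ and $\bh$ with $\rho,\mu$ fixed, and pair the linearized equation with $\bm\eta_\rho$. This gives $\langle\bm\eta_\rho,\hat\bh\rangle=-\hat\alpha\cos\chi+\hat\tau\sin\chi$. Hence, at the base points,
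\begin{equation}\label{eq:base}
\alpha=0,\qquad\alpha_\tau=\tan\chi,\qquad\nabla_{\bh}\alpha=-\bm\eta_\rho/\cos\chi .
\end{equation}

\paragraph{Completing the square.}
Let $Q=|Z|^2=\alpha^2+\tau^2$. At the base points, $Q_\tau=0$ and $Q_{\tau\tau}\ge2$. Choose $\tau_0>0$ and a set $B=J\times V\times\{\|\bh\|<h_0\}$ such that $Q_{\tau\tau}\ge1$ on $B$ for $|\tau|\le\tau_0$. Shrink $B$ until $\pm Q_\tau>0$ at $\tau=\pm\tau_0/2$. Then $Q$ has a unique critical point $\tau_*(\rho,\mu,\bh)$ in $\tau$. It is analytic and satisfies $|\tau_*|<\tau_0/2$. Define
\[
\sigma=(\tau-\tau_*)\Big(\int_0^1(1-t)\,Q_{\tau\tau}\big(\tau_*+t(\tau-\tau_*)\big)\,dt\Big)^{1/2}.
\]
By Taylor's formula, $Q=Q(\tau_*)+\sigma^2$. We have $\sigma_\tau>0$ at $\tau_*$ by the definition, and elsewhere because $2\sigma\sigma_\tau=Q_\tau$. Also $|\sigma|\ge|\tau-\tau_*|/\sqrt2$. Thus $\sigma$ can replace $\tau$ as an analytic coordinate for $|\sigma|<\sigma_0:=\tau_0/4$.

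The equation $Q_\tau=0$ reads $\tau_*=-\alpha\alpha_\tau$. The minimum of $Q$ is therefore the square of an analytic function:
\[
Q(\tau_*)=\tilde\cD^2,\qquad\tilde\cD(\rho,\mu,\bh):=-\alpha\sqrt{1+\alpha_\tau^2}\,\Big|_{\tau=\tau_*}.
\]
Set $\cD=\tilde\cD(\cdot,\cdot,\mathbf 0)$, and shrink $J$ and $V$ until $|\cD|<\sigma_0$.

The coordinates $(\rho,\mu,\bh)\in B$, $|\sigma|<\sigma_0$ cover an open neighborhood $O$ of the base points. The solutions of \eqref{eq:N} in $O$ are the points with $\bh=\mathbf 0$. Every solution satisfies $|Z|\le\mathrm{const}\cdot\|\cN(p,\mu)\|$. For small $\cU$ and $V$, all solutions with $(p,\mu)\in\cU\times V$ therefore lie in $O$. This proves (i).

\paragraph{The residual formula.}
Let $\alpha_*=\alpha|_{\tau=\tau_*}$. At a base point, $\tau_*=-\alpha\alpha_\tau$ gives $\nabla_{\bh}\tau_*=-\alpha_\tau\nabla_{\bh}\alpha_*$. By the chain rule, $(1+\alpha_\tau^2)\nabla_{\bh}\alpha_*=\nabla_{\bh}\alpha$. With \eqref{eq:base}, this yields $\nabla_{\bh}\tilde\cD(\rho,0,\mathbf 0)=\bm\eta_\rho$ for $\rho\in I$.

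For small $\cU$ and $V$, the point $(p,0,0,\mu)$ lies in $O$ whenever $(p,\mu)\in\cU\times V$. It has $Z=0$ and $\bh=\cN(p,\mu)$. Since $|Z|^2=\tilde\cD^2+\sigma^2$, we get $\tilde\cD(\varrho(p),\mu,\cN(p,\mu))=0$. Consequently,
\begin{equation}\label{eq:Lambda}
\cD(\varrho(p),\mu)=-\langle\bm\Lambda,\cN(p,\mu)\rangle,\qquad
\bm\Lambda(p,\mu):=\int_0^1\nabla_{\bh}\tilde\cD\big(\varrho(p),\mu,t\cN(p,\mu)\big)\,dt .
\end{equation}
Multiplication by $\varrho(p)$ gives \eqref{eq:trial}. \qed

\section{Proof of Theorem~\ref{th:criterion}}\label{app:criterion}

Let $[\rho_1,\rho_2]$ be a compact component of $S_\varepsilon$. Then $|\cA|=\varepsilon$ at both endpoints. The analytic function $\cA^2-\varepsilon^2$ is not identically zero, so $|\cA|>\varepsilon$ immediately outside the interval. Over the interval, \eqref{eq:exact} has the solutions
\[
\sigma_\pm(\rho)=\pm\rho^{-1}\sqrt{\varepsilon^2-\cA^2},\qquad|\sigma_\pm|\le\varepsilon/\rho_1=|\cD(\rho_1,\mu)|<\sigma_0 .
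\]
Both graphs thus lie in the tube, and they meet at the endpoints. Their union is compact and connected. It is open in the curve \eqref{eq:exact}, and hence in $\cF_\varepsilon$. It is therefore an isola. If $\varepsilon$ is not a critical value, then $\rho_1<\rho_2$ and $|\cA|<\varepsilon$ in between, so the isola is a simple closed curve.

Conversely, an isola in the tube projects onto a compact interval in $S_\varepsilon$. If this interval were not a component of $S_\varepsilon$, one of the graphs $\sigma_\pm$ would continue the isola a little beyond an endpoint, inside the open tube. This is impossible for a component of $\cF_\varepsilon$. The interval is thus a compact component, and the isola is the one constructed above. \qed

\section{Proof of Theorem~\ref{th:birth}}\label{app:birth}

(i) Nearby zeros of $\cN(\cdot,0)$ are the solutions with $Z=0$, that is, with $\sigma=0$ and $\cA=0$. If $\beta(\rho_0)$ is not isolated, then $\cA\equiv0$ and $S_\varepsilon$ has no compact component. Otherwise, $\rho_0$ is a zero of $\cA$ of finite order. Shrink $J$ until $\cA$ and $\partial_\rho\cA$ have no zeros in $J\setminus\{\rho_0\}$. For small $\varepsilon$, the set $S_\varepsilon$ is then one compact interval and $\varepsilon$ is a regular value. Theorem~\ref{th:criterion} applies.

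(ii) Identify $p$ with $(r\bu,\Omega)$. Tangent vectors to $\cP$ become pairs $(\bm\xi,\nu)$ with $\Im\ell(\bm\xi)=0$, and $\ker D\varrho$ is given by $\ell(\bm\xi)=0$. At the orbit, $\rho_0D_p\cN$ is
\[
\mathcal L(\bm\xi,\nu)=b\,\bm\xi'-D\bX_0(\bW)\bm\xi+\nu\bW_\theta .
\]
Suppose that $\mathcal L(\bm\xi,\nu)=s\bW_\rho$ with $s\in\mathbb R$. Modulo the tangent planes of the cylinder, $\bm\xi$ is a periodic solution of the normal variational equation, and so vanishes. Thus $\bm\xi=\xi_1\bW_\rho+\xi_2\bW_\theta$ with periodic $\xi_1,\xi_2$. Differentiating $\bX_0(\bW)=a\bW_\rho+b\bW_\theta$ at $\rho_0$, we obtain
\[
b\,\xi_1'-a_\rho\xi_1=s,\qquad b\,\xi_2'-b_\rho\xi_1+\nu=0 .
\]
By periodicity, $\xi_1$ and $\xi_2$ are constant. Hence
\begin{equation}\label{eq:kernel}
s=-a_\rho\xi_1,\qquad\nu=b_\rho\xi_1,\qquad\ell(\bm\xi)=\xi_1+\mi\rho_0\xi_2 .
\end{equation}
If $\ell(\bm\xi)=0$, then $\bm\xi$, $\nu$ and $s$ all vanish. This proves (R1), and shows that $\bW_\rho$ is not in the range of $L_{\rho_0}$.

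Under (R2), apply \eqref{eq:trial} with $\bx=\bW(\rho,\cdot)$ and $\Omega=b(\rho)$. This gives $\cA=Ua$ with $U=\langle\bm\Lambda,\bW_\rho\rangle$ and $U(\rho_0)=\langle\bm\eta_{\rho_0},\bW_\rho\rangle\neq0$. The claims follow from (i) and from solving $|Ua|=\varepsilon$.

If $m=1$, then \eqref{eq:kernel} with $s=0$ shows that $\mathcal L$ is injective on the whole tangent space of $\cP$. Having index zero, it is invertible. The equation $\varrho\,\cN=\bF\Re(\hat\varepsilon\me^{\mi\theta})$ then has a unique nearby solution $p(\hat\varepsilon)$ for each small $\hat\varepsilon\in\mathbb C$. The circle $\hat\varepsilon=\varepsilon\me^{-\mi\psi}$ gives the isola, without (R2). \qed

\section{Proof of Theorem~\ref{th:ssm}}\label{app:ssm}

\paragraph{Regularity, symmetry and extent of the tube.}
Let $\bA_0$ and $\bF_0$ be the values at $\mu=0$. For every loop $\bm\xi$,
\begin{equation}\label{eq:ell}
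\ell(\Omega\bm\xi'-\bA\bm\xi)=(\mi\Omega-\lambda)\ell(\bm\xi),\qquad\ell\big(\bF\Re(Z\me^{\mi\theta})\big)=c_{1,0}Z .
\end{equation}
By (H), the kernel of $\omega_0\partial_\theta-\bA_0$ consists of the loops $2\Re(\zeta\bv\me^{\mi\theta})$, $\zeta\in\mathbb C$, on which $\ell=\zeta$. We have $L_0(\bm\xi,\nu)=\omega_0\bm\xi'-\bA_0\bm\xi+\nu\bu_0'$ with $\ell(\bm\xi)=0$, and $\ell(L_0(\bm\xi,\nu))=\mi\nu$. Hence $L_0$ is injective, and (R2) holds with $\langle\bm\eta_0,\cdot\rangle=\Re\ell/|c_{1,0}|$.

The involution $(r,\bu,\Omega)\mapsto(-r,-\bu(\cdot+\pi),\Omega)$ fixes $(0,\bu_0,\omega_0)$. It maps solutions of \eqref{eq:N} to solutions with the same $Z$. By uniqueness, $\alpha(\rho,\tau,\mu,\mathbf 0)$ is even in $\rho$. So is $\cD$, and $\cA$ is odd. We take $J$ symmetric.

The operator
\[
T(\bm\xi,Z)=\big(\omega_0\bm\xi'-\bA_0\bm\xi-\bF_0\Re(Z\me^{\mi\theta}),\ \ell(\bm\xi)\big)
\]
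from $H^1\times\mathbb C$ to $L^2\times\mathbb C$ has index zero and is injective by \eqref{eq:ell}, so it is invertible. Shift a given response so that $\ell(\bx)=r\ge0$, and let $\hat\varepsilon$ be its complex forcing amplitude. As $\|\bx\|_{H^1}+|\Omega-\omega_0|+|\mu|\to0$, the equation of motion gives $\|T(\bx-r\bu_0,\hat\varepsilon)\|=o(1)(\|\bx\|_{H^1}+\varepsilon)$. It follows that $\|\bx-r\bu_0\|_{H^1}=o(1)\|\bx\|_{H^1}$. Since $\bx\neq\mathbf 0$, we get $r>0$ and $(r,\bx/r,\Omega)\in\cU$. This proves (i).

\paragraph{The functional $\bm\Lambda$ at small amplitude.}
At $\rho=0$, applying $\ell$ to the definition of $\bh$ gives $c_{1,0}Z=\mi\Omega-\lambda-\ell(\bh)$. As $\tau$ varies, $Z$ thus moves with nonzero speed along the line $\Re(c_{1,0}Z)=\delta-\Re\ell(\bh)$. The critical value of $|Z|^2$ is the squared distance of this line from $0$. Therefore
\[
\tilde\cD(0,\mu,\bh)=\big(\Re\ell(\bh)-\delta\big)/|c_{1,0}|,
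\]
where the sign is fixed by analyticity and by $\nabla_{\bh}\tilde\cD(0,0,\mathbf 0)=\bm\eta_0$. Since $\nabla_{\bh}\tilde\cD$ is locally Lipschitz, \eqref{eq:Lambda} gives, uniformly on small $\cU\times V$,
\begin{equation}\label{eq:Lsmall}
|c_{1,0}|\,\langle\bm\Lambda(p,\mu),\bh\rangle=\Re\ell(\bh)+\mathcal O\big(|r|\,\|\bh\|_{L^2}\big),\qquad\bh\in L^2 .
\end{equation}

\paragraph{Bounds on the SSM coefficients.}
All constants below are independent of $M$ and $\mu$. Write $\bW_M=\rho\bu_0+\bY$ and $\gamma=\sum_{j\le M}\gamma_j\rho^{2j}$. Here $\bY=\sum\bY_{jk}\rho^j\me^{\mi k\theta}$, with $2\le j\le2M+1$, $|k|\le j$ and $j-k$ even. Condition \eqref{eq:defect} says that $\ell(\bY)=0$ and that
\begin{equation}\label{eq:hom}
(\omega\partial_\theta-\delta\rho\partial_\rho-\bA)\bY+2\Re(\rho\gamma\bv\me^{\mi\theta})
=\bG(\rho\bu_0+\bY)-(\Re\gamma)\rho\partial_\rho\bY-(\Im\gamma)\partial_\theta\bY
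\end{equation}
holds through degree $2M+1$ in $\rho$. The defect $\bm\Delta_M$ is the part of the right-hand side of higher degree.

The operator on the left acts on $\bY_{jk}$ as $\mi k\omega-j\delta-\bA$. For $k=1$ we restrict it to the invariant subspace $\ker\bw^\top$, and for $k=-1$ to $\ker\bar\bw^\top$. By (H), for small $V$, the operators $\mi k\omega-\bA$ so restricted have inverses of norm at most $\mathrm{const}/(1+|k|)$. By a Neumann series, the same holds for $\mi k\omega-j\delta-\bA$ when $M|\delta|\le c$ and $c$ is small. The remaining component of \eqref{eq:hom} is $\rho\gamma=\ell(\bG(\rho\bu_0+\bY))$. At each degree, the right-hand side involves only terms of $\bY$ and $\rho\gamma$ of lower degree. The coefficients are thus determined uniquely.

For $R>0$, define
\[
\|\bY\|_R=\sum|\bY_{jk}|R^j,\qquad\|\bY\|_R^*=\sum(1+|k|)|\bY_{jk}|R^j .
\]
The first norm is submultiplicative on scalar series. If $R$ is small and $\|\bY\|_R\le R$, analyticity of $\bG$ gives
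\[
\|\bG(\rho\bu_0+\bY)\|_R\le\mathrm{const}\cdot R^2,\qquad
\|\ell(\bG(\rho\bu_0+\bY))\|_R\le\mathrm{const}\cdot(R\|\bY\|_R+R^3).
\]
The second bound holds because the quadratic part of $\bG(\rho\bu_0)$ has only even harmonics.

Let $(\bY,\rho\gamma)$ be the solution through some degree, with $\|\bY\|_R^*\le R$, and let $(\bY^+,\rho\gamma^+)$ be the solution through the next degree. The preceding bounds give a constant $C_0$ with
\[
\|\bY^+\|_R^*\le C_0\big(R^2+M\|\gamma\|_R\|\bY\|_R^*\big),\qquad\|\gamma^+\|_R\le C_0\big(\|\bY\|_R^*+R^2\big).
\]
Set $C_1=2C_0$, $C_2=C_0(C_1+1)$ and $R=R_0/\sqrt M$. Take $R_0$ small enough for the bounds on $\bG$, and such that $C_1R_0\le1$ and $C_1C_2R_0^2\le1$. Induction on the degree, starting from $\bY=\mathbf 0$ and $\gamma=0$, yields
\begin{equation}\label{eq:major}
\|\bY\|_R^*\le C_1R^2,\qquad\|\gamma\|_R\le C_2R^2 .
\end{equation}
Estimating the right-hand side of \eqref{eq:hom} once more, we get $\|\bm\Delta_M\|_R\le C_3R^2$.

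\paragraph{Comparison.}
Take $c\le R_0^2/4$, so that $M\rho^2\le c$ implies $|\rho|\le R/2$. By \eqref{eq:major}, uniformly in $M$,
\[
\|\bW_M/\rho-\bu_0\|_{H^1}=\mathcal O(|\rho|),\qquad b_M-\omega=\mathcal O(\rho^2),\qquad\|\partial_\rho\bW_M\|_{L^2}=\mathcal O(1).
\]
For small $c$ and $V$, the point $(\rho,\bW_M/\rho,b_M)$ thus lies in $\cU$, and \eqref{eq:trial} gives
\[
\cA=a_M\langle\bm\Lambda,\partial_\rho\bW_M\rangle+\langle\bm\Lambda,\bm\Delta_M\rangle .
\]
Define $1+U_M=|c_{1,0}|\langle\bm\Lambda,\partial_\rho\bW_M\rangle$ and $E_M=|c_{1,0}|\langle\bm\Lambda,\bm\Delta_M\rangle$. Both are analytic. Since $\ell(\partial_\rho\bW_M)=1$, estimate \eqref{eq:Lsmall} gives $U_M=\mathcal O(|\rho|)$.

The series $\bm\Delta_M$ starts at degree $2M+2$. The series $\ell(\bm\Delta_M)$ contains only odd degrees, so it starts at degree $2M+3$. By \eqref{eq:Lsmall},
\[
|E_M|\le\mathrm{const}\cdot R^2\Big[\Big(\frac{|\rho|}R\Big)^{2M+3}+|\rho|\Big(\frac{|\rho|}R\Big)^{2M+2}\Big]\le|\rho|\,(CM\rho^2)^{M+1}.
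\]
Finally, $\cA$ and $a_M$ are odd. We may therefore replace $U_M$ by its even part and $E_M$ by its odd part, which preserves the bounds. \qed

\section{Proof of Theorem~\ref{th:count}}\label{app:count}

(i) By \eqref{eq:compare} with $M=k$, we have $|c_{1,0}|\cA(\rho,0)=\Re(\gamma_k)\rho^{2k+1}+\mathcal O(\rho^{2k+3})$. Hence $\partial_\rho^{2k+1}\cA\neq0$ on small $J\times V$. By Rolle's theorem, the even function $\partial_\rho\cA$ has at most $2k$ zeros, so at most $k$ positive ones. Since $\cA(0,\mu)=0$, each compact component of $S_\varepsilon$ is immediately preceded by an open interval on which $|\cA|>\varepsilon$, with equality at both ends. These intervals are disjoint, and each contains a critical point. By Theorem~\ref{th:criterion}, there are at most $k$ isolas.

Under the rank condition, the map $\mu\mapsto(\delta,\Re\gamma_1,\dots,\Re\gamma_{k-1})/\Re\gamma_k$ is also a submersion at $0$. For small $t>0$, we can thus choose $\mu(t)\to0$ with
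\[
a_k(\rho)=\Re(\gamma_k)\,\rho\prod_{j=1}^k(\rho^2-jt).
\]
At the points $\rho^2=(j+\frac12)t$, $j=0,\dots,k$, the values of $a_k$ alternate in sign and have exact order $t^{k+1/2}$, while $E_k=\mathcal O(t^{k+3/2})$. Hence $\cA$ has at least $k$ isolated positive zeros. For small $\varepsilon$, they lie in distinct compact components of $S_\varepsilon$.

(ii) The function $U_1$ is analytic, even and zero at $\rho=0$. Thus \eqref{eq:compare} gives the Taylor expansion
\[
|c_{1,0}|\,\cA=-\delta\rho+\big(\Re\gamma_1+\mathcal O(\delta)\big)\rho^3+\mathcal O(\rho^5).
\]
On small $J\times V$, the derivative $\partial_\rho^2\cA$ has the sign of $\Re\gamma_1$ for $\rho>0$. If this sign is negative, $|\cA|$ is increasing and there is no isola. If it is positive, $\cA$ is strictly convex for $\rho>0$. For small $V$, it then has one minimum $\rho_{\mathrm m}$ and one positive zero $\rho_*$, with
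\[
\rho_{\mathrm m}^2=\frac{\delta}{3\Re\gamma_1}\big(1+\mathcal O(\delta)\big),\qquad\rho_*^2=\frac{\delta}{\Re\gamma_1}\big(1+\mathcal O(\delta)\big).
\]
The value $\varepsilon_{\mathrm m}=-\cA(\rho_{\mathrm m},\mu)$ satisfies \eqref{eq:merge}. For small $V$, the function $\cA$ exceeds $\varepsilon_{\mathrm m}$ at a fixed positive point of $J$. If $\varepsilon<\varepsilon_{\mathrm m}$, then $S_\varepsilon$ consists of an interval adjacent to $0$, which carries the main branch, and one compact interval around $\rho_*$. If $\varepsilon\ge\varepsilon_{\mathrm m}$, it is a single interval adjacent to $0$. Theorem~\ref{th:criterion} gives the claim.

(iii) Write $a_M=\rho\,(\Gamma(\rho^2)-\delta)$ with $\Gamma(s)=\sum_{j\le M}\Re(\gamma_j)s^j$. By \eqref{eq:major}, for $0\le s\le R^2/2$,
\[
\Big|\frac{d\Gamma}{ds}-\Re\gamma_1\Big|\le C_2\sup_{j\ge2}j\,(s/R^2)^{j-1}\le2C_2Ms/R_0^2 .
\]
There are thus constants $s_0,g_0>0$ such that $d\Gamma/ds\ge g_0$ on $[0,s_0/M]$. Let $M\delta\le c'$ with $c'$ small. Then this interval contains exactly one solution $\rho_M^2$ of $\Gamma=\delta$. It also contains $\rho_*^2=\mathcal O(\delta)$, and \eqref{eq:compare} applies at $\rho_*$ with $|U_M|\le\frac12$. Since $\cA(\rho_*,\mu)=0$,
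\[
g_0|\rho_M^2-\rho_*^2|\le|\Gamma(\rho_*^2)-\delta|\le2\,(CM\rho_*^2)^{M+1}.
\]
This is the first bound. Now decrease $c'$ until $C'c'\le1/\me$, and shrink $V$ until $\delta\le c'$. For $M=\lfloor c'/\delta\rfloor$, the bound is at most $\me^{-(M+1)}\le\me^{-c'/\delta}$. \qed

\section{Proof of Theorem~\ref{th:energy}}\label{app:energy}

Let $H=\frac12\dot\by^\top\bM\dot\by+\Pi(\by)$. Every loop satisfies $\langle\nabla H(\bx),\Omega\bx'-\bX_0(\bx)\rangle=0$. Hence $\langle r^{-1}\nabla H(r\bu),\cN(p,0)\rangle=0$ for all $p$, including $r=0$ by continuity. Differentiating at $\beta(\rho)$, where $\cN=\mathbf 0$, shows that $r^{-1}\nabla H(r\bu)$ is orthogonal to the range of $L_\rho$. Its pairing with $\bF\me^{\mi\theta}$ has modulus $\kappa P/\rho\neq0$. Thus (R2) holds, and we may take $\bm\eta_\rho=\nabla H(\by_\rho,\dot\by_\rho)/P(\rho)$.

Formula \eqref{eq:trial} with $p=\beta(\rho)$ gives
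\[
\cA(\rho,\mu)=-\mu\,\big\langle\bm\Lambda(\beta(\rho),\mu),\ (\mathbf 0,\bM^{-1}\mathbf d(\by_\rho,\dot\by_\rho))\big\rangle,\qquad\rho\in I .
\]
So $\cA(\cdot,0)$ vanishes on $I$, and hence on $J$. It follows that $-\cA/\mu$ is analytic, and it equals $\cE$ on $I\times\{0\}$. In particular, $-\cA/\mu=\cE+\mathcal O(\mu)$ in $C^2(I)$. The transverse solutions of $|\cE|=e_0$ in case (i), and the nondegenerate critical points in case (ii), persist by the implicit function theorem. No others appear, because $I$ is compact. Both statements now follow from Theorem~\ref{th:criterion}. \qed

\section{The SSM of system \eqref{eq:ex}}\label{app:ex}

Let $q=|z|^2$, $\nu=-1+\mi/2$ and $\zeta=\dot y_2-\bar\nu y_2$. Then
\[
\dot q=2q(q-\delta),\qquad\dot\zeta=\nu\zeta+q,\qquad y_2=2\Im\zeta .
\]
The SSM is the graph $\zeta=h(q)=\sum_{j\ge1}h_jq^j$, where $2q(q-\delta)\,dh/dq=\nu h+q$. Its coefficients are
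\[
h_1=-\frac1{2\delta+\nu},\qquad h_j=\frac{2(j-1)}{2\delta j+\nu}\,h_{j-1}\quad(j\ge2),
\]
so its radius of convergence is exactly $\delta$.

Follow the solution $q(t)=\delta/(1+\me^{2\delta t})$ on the SSM. For $t<0$ and some constant $\zeta_0$,
\[
h(q(t))=\zeta_0\me^{\nu t}+\delta\sum_{j\ge0}\frac{(-1)^j\me^{2\delta jt}}{2\delta j-\nu}.
\]
If $\zeta_0=0$, then $h$ extends analytically across $q=\delta$, because $\me^{2\delta t}=(\delta-q)/q$. All other points of the circle $|q|=\delta$ are regular points of the linear equation for $h$. The radius of convergence would then exceed $\delta$. Hence $\zeta_0\neq0$, and $y_2(t)$ is unbounded as $t\to-\infty$.

The modal coordinate of the mechanical system is $\bw^\top\bx=(\dot y_1-\bar\lambda y_1)/(2\mi)$, with $\lambda=-\delta+\mi$. Direct substitution gives
\begin{equation}\label{eq:chi}
\bw^\top\bx=z\,(1+y_2+\varphi)+\bar z\,\varphi,\qquad\varphi=\frac{\dot y_2+(1+y_2)q}{2\mi}\in\mi\mathbb R .
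\end{equation}
On the SSM, $y_2$ and $\varphi$ are analytic functions of $q$ that vanish at $0$. In the coordinate $\rho\me^{\mi\theta}=z(1+y_2+\varphi)$, the dynamics therefore commutes with rotations, and the parameterization satisfies $\ell(\bW)=\rho$. The recursion \eqref{eq:hom} is uniquely solvable at every order, since $\Im\nu\notin\mathbb Z$. This coordinate is thus the one defined by \eqref{eq:defect}. We have $\rho=|z|(1+\mathcal O(|z|^2))$ with a cubic coefficient that stays bounded as $\delta\to0$, which gives $\Re\gamma_1=1+\mathcal O(\delta)$.

Along the solution above, the function $q\,|1+y_2+\varphi|^2\ge q\,(1+y_2)^2$ is real analytic for all $t\in\mathbb R$ and unbounded. For large $t$, it equals $\rho(t)^2$, where $\rho(t)\to0$ solves $\dot\rho=a(\rho)$. Suppose that $a$ had a positive zero in its open interval of convergence, and let $\rho_0$ be the smallest one. Then $\rho(t)$ would extend analytically to all $t\in\mathbb R$ with values in $(0,\rho_0)$. By the identity theorem, the unbounded function above would be less than $\rho_0^2$ for all $t$, a contradiction. \qed

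\end{document}
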